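\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Balanced embeddings of Fano complete intersections}
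\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the first quantized stability threshold of a smooth Fano complete intersection is greater than one, unless the variety is a linear space or a quadric. There is no restriction on the dimension, the codimension or the degrees. As an application, every smooth Fano complete intersection has an anticanonically balanced embedding in its own projective space. For a singular complete intersection, we show that instability at this level is always detected at the singular locus. The proof deforms a log canonical place in the ambient affine space.
\end{abstract}

\tableofcontents

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable. The first question about a family of Fano manifolds is therefore whether all its smooth members are K-stable. Liu and Zhao \cite{LZ} answered it for the blow-ups of $\bP^3$ along $(2,3)$-complete intersections. They identified the K-moduli space with a GIT quotient, so that K-stability is decided by one-parameter subgroups of $\SL_4$. Such a description requires control of all K-semistable limits, which is available mainly for families of large volume.

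For complete intersections in projective space, one expects every smooth Fano member other than a linear space or a quadric to be K-stable (cf.\ \cite[Conjectures 1.1 and 1.2]{CDG} and \cite{XZ26}). This holds for the general member of each family by \cite{CDG}. Families in which it is known for every smooth member include intersections of two quadrics \cite{AGP}, hypersurfaces of small index \cite{Fuj19,AZ22,AZ23}, and cubics and quartics (see \cite{LX26} and the references there). For further results in higher codimension, see \cite{Zhu20,Hu}.

K-stability is measured by the threshold $\delta=\lim_k\delta_k$, where $\delta_k$ is defined by the singularities of basis type divisors \cite{FO,BJ}. In this paper we prove the expected inequality for the first term of this sequence, for all smooth Fano complete intersections at once.

Let $X\subset\bP^{N-1}$ be a complete intersection of dimension $n\geq1$, defined by $c\geq 1$ forms of degrees $2\leq d_1\leq\dots\leq d_c$. Put $H=\cO_X(1)$. Then $-K_X=rH$, where $r=N-\sum d_j$, and we always assume $r>0$. We normalize the first threshold as
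\[
\delta_1(X):=\inf\ \lct\Big(X;\ \frac rN\,(H_1+\dots+H_N)\Big),
\]
where $H_1,\dots,H_N$ run through the divisors of all bases of $H^0(X,H)$. If $H$ is replaced by $kH$, the analogous numbers converge to $\delta(X)$.

\begin{theorem}\label{main1}
Let $X\subset \bP^{N-1}$ be a smooth Fano complete intersection as above.
\begin{enumerate}
\item Let $H_1,\dots,H_q$ be linearly independent hyperplane sections with no common point on $X$. Then the pair $\big(X,\frac rq(H_1+\dots+H_q)\big)$ is log canonical.
\item If $q=N$ and $X$ is not a quadric hypersurface, then this pair is klt.
\end{enumerate}
In particular, $\delta_1(X)>1$ unless $X$ is a quadric, in which case $\delta_1(X)=1$.
\end{theorem}

The thresholds $\delta_k$ govern Donaldson's anticanonically balanced metrics \cite{Don09}, which are the quantized versions of K\"ahler--Einstein metrics (cf.\ \cite{RTZ}). Our second result is the corresponding existence theorem.

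\begin{theorem}\label{main2}
Every smooth Fano complete intersection $X\subset\bP^{N-1}$ is anticanonically balanced after a linear change of coordinates \textup{(}cf.\ Definition \ref{balanced}\textup{)}.
\end{theorem}

The proof uses smoothness only along one log canonical center. It therefore gives a statement about singular members as well.

\begin{theorem}\label{main3}
Let $X\subset\bP^{N-1}$ be a normal, log canonical Fano complete intersection, and let $H_1,\dots,H_q$ be as in Theorem \ref{main1}(1). Suppose that $\rho:=\lct(X;\sum H_i)<r/q$. Then every log canonical center of $(X,\rho\sum H_i)$ meets $\Sing X$.
\end{theorem}

These results do not settle the K-stability conjecture. The inequality $\delta_1>1$ does not by itself imply $\delta>1$, and Remark \ref{limit} indicates where the argument uses that the $H_i$ are hyperplanes.

The closest earlier work is Benoist's study of GIT stability for the equations of smooth complete intersections \cite{Ben}. It bounds the weights of the equations under a one-parameter subgroup, that is, under a monomial valuation of the ambient space. Theorem \ref{main1} concerns all valuations of $X$. On the analytic side, Corollary \ref{ellipsoid} is a complex version of Oberlin's affine curvature condition for the cone over $X$. The relation between that condition and GIT was developed by Gressman \cite{Gre}.

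\subsection*{Sketch of Proof}

Suppose that the threshold $\rho$ is at most $r/q$, and let $v$ be a log canonical place with center $Z$. Let $\lambda$ be the largest of the values $v(H_i)$, and let $s$ be the number of hyperplanes attaining it. We extend $v$ to a valuation $w$ on $\bA^N$ which gives each equation of $X$ the value $\lambda$. By inversion of adjunction, $w$ is a log canonical place of a pair on $\bA^N$. We then compare $w$ with two nearby valuations.

The first is obtained by composing $w$ with a small generic translation. The comparison shows that, at a general point of $Z$, some linear combination of the $s$ hyperplanes is tangent to $X$. A hyperplane is tangent to a smooth complete intersection at only finitely many points, so $s\geq\dim Z+1$.

For the second, we push $w$ towards the vertex of the cone. This increases the log discrepancy at rate at most $\dim Z+1$. It also makes the partial derivatives of the equations small, so a larger translation becomes possible without lowering the values of the equations. That translation decreases the log discrepancy at rate at least $s(d_1-1)$. The two comparisons are compatible only if $\rho=r/q$. For $q=N$, a perturbation of the boundary shows that equality forces $X$ to be a quadric.

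Composing with translations is a valuative form of differentiating sections, as in \cite{EKL}. We compute log discrepancies with the valuation on differential forms studied by Temkin \cite{Tem}. The use of the summation inequality to move a minimizing valuation is inspired by \cite{XZ21}.

\section{Preliminaries}

We work over $\bC$, and follow \cite{KM} for singularities of pairs. Put $S=\bC[x_1,\dots,x_N]$ and $\fm=(x_1,\dots,x_N)$. The equations of $X$ are $f_1,\dots,f_c$, and $Y\subset\bA^N$ is the affine cone over $X$.

\subsection{Valuations and differential forms}

A \emph{divisorial valuation} of a function field $K$ is a valuation $w=a\cdot\ord_E$, where $a\in\bQ_{>0}$ and $E$ is a prime divisor on a smooth model of $K$. Its restriction to a finitely generated subfield is divisorial or trivial.

\begin{defn}
Let $w=a\cdot \ord_E$. The stalk of $\Omega^1(\log E)$ at the generic point of $E$ is a free module over the valuation ring of $w$, which we call the \emph{log lattice}. It contains $\dlog g$ for every $g\in K^*$, and it has a basis of the form $\dlog z_1,\dots,\dlog z_m$. For a rational $p$-form we set
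\[
w\Big(\sum_{|I|=p}h_I\,\dlog z_I\Big):=\min_I w(h_I).
\]
This does not depend on the basis. The trivial valuation has value $0$ on all nonzero forms.
\end{defn}

\begin{lemma}\label{forms}
Let $w$ be a divisorial valuation of $K$.
\begin{enumerate}
\item We have $w(dg)\geq w(g)$ and $w(\alpha\wedge\beta)\geq w(\alpha)+w(\beta)$.
\item Let $w'$ be the restriction of $w$ to a finitely generated subfield $K'$, and let $\alpha$ be a form on $K'$. Then $w'(\alpha)\leq w(\alpha)$.
\item If $K=\bC(x_1,\dots,x_N)$ and $w\geq0$ on $S$, then the log discrepancy of $w$ on $\bA^N$ is $A(w)=w(dx_1\wedge\dots\wedge dx_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements hold because the log lattice contains all logarithmic differentials. For the last, a form $\omega$ of top degree satisfies $w(\omega)=a(1+\ord_E\omega)$.
\end{proof}

A \emph{valuation on $\bA^N$} will mean a divisorial valuation which is nonnegative on $S$.

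\subsection{Log canonical thresholds}

We use three standard results.

\begin{theorem}[Inversion of adjunction, \cite{Kaw}]\label{ioa}
Let $W$ be a normal Gorenstein variety and $D\subset W$ a normal Cartier divisor. Let $B$ be an effective $\bQ$-Cartier divisor with no component in $D$. If $(D,B|_D)$ is log canonical, then $(W,D+B)$ is log canonical near $D$.
\end{theorem}

\begin{theorem}[Summation inequality, \cite{DK,Mus}]\label{sum}
For nonzero ideals $\fa,\fb\subset\fm$, one has $\lct_0(\fa+\fb)\leq\lct_0(\fa)+\lct_0(\fb)$.
\end{theorem}

\begin{theorem}[Semicontinuity, {\cite[Theorem 0.2]{DK}}]\label{semicont}
Let $M$ be a compact complex manifold with a smooth volume form $\mu$, and let $g_0$ be a nonzero section of a Hermitian line bundle. If $0<\gamma<\lct(M;\operatorname{div}g_0)$, then $\int_M|g|^{-2\gamma}d\mu$ is uniformly bounded for all sections $g$ in a neighborhood of $g_0$.
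\end{theorem}

\subsection{Geometry of complete intersections}

The following is the form that Zak's theorem on tangencies takes for complete intersections.

\begin{lemma}\label{gauss}
Let $Z\subset X$ be a closed subvariety contained in the smooth locus, and put
\[
P_Z:=\{(p,\Pi)\in Z\times(\bP^{N-1})^{\vee}\ :\ \Pi\text{ is tangent to }X\text{ at }p\}.
\]
Then $P_Z$ is a $\bP^{c-1}$-bundle over $Z$, and $P_Z\to(\bP^{N-1})^\vee$ is finite.
\end{lemma}

\begin{proof}
The variety $P_Z$ is the bundle of one-dimensional quotients of
\[
N_{X/\bP^{N-1}}(-1)|_Z=\bigoplus_j\cO_Z(d_j-1).
\]
The hyperplane class of the dual space pulls back to the tautological line bundle. This line bundle is ample because all $d_j\geq2$.
\end{proof}

\begin{lemma}\label{basic}
Assume that $X$ is normal. Let $H_i=\{x_i=0\}\cap X$ for $1\leq i\leq q$, and let $\beta_i\geq 0$ be rational numbers. Suppose that $(X,\sum\beta_iH_i)$ is log canonical and that $b:=r-\sum\beta_i\geq0$. Then every valuation $u$ on $\bA^N$ satisfies
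\[
A(u)\ \geq\ \sum_{j=1}^c u(f_j)+\sum_{i=1}^q\beta_i\,u(x_i)+b\cdot u(\fm).
\]
\end{lemma}

\begin{proof}
Add general hyperplanes with small coefficients summing to $b$. We obtain a divisor $B$ of degree $r$ on $\bP^{N-1}$ such that $(X,B|_X)$ is log canonical. Denote the cone over $B$ by $\widehat B$.

The blow-up of the vertex of $Y$ is the total space of $\cO_X(-1)$. The crepant pull-back of $\widehat B|_Y$ is the pull-back of $B|_X$ plus the zero section with coefficient one. Hence $(Y,\widehat B|_Y)$ is log canonical.

Put $Y_j=\{f_1=\dots=f_j=0\}$, so that $Y_c=Y$ and $Y_0=\bA^N$. A cone is normal if it contains a normal Cartier divisor through its vertex. Thus all $Y_j$ are normal and Gorenstein. A homogeneous pair is log canonical if it is so at the vertex. Applying Theorem \ref{ioa} to $Y_j\subset Y_{j-1}$ for $j=c,\dots,1$, we find that $(\bA^N,\sum_j\{f_j=0\}+\widehat B)$ is log canonical. Every linear form has value at least $u(\fm)$, and the inequality follows.
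\end{proof}

\section{Three operations on valuations}

In this section we construct the valuations to which Lemma \ref{basic} will be applied. For a valuation $v$ on $X$ and a homogeneous polynomial $g$, we write $v(g)$ for the value of the section $g|_X$.

\subsection{Extension to the ambient space}

\begin{lemma}\label{extend}
Let $v$ be a divisorial valuation on $X$ whose center $Z$ is not contained in $\Sing X$, and let $\lambda\in\bQ_{>0}$. There is a valuation $w$ on $\bA^N$, with center the cone over $Z$, such that
\[
A(w)=A_X(v)+c\lambda\qquad\text{and}\qquad w(g)\geq\min\{v(g),\lambda\}
\]
for every homogeneous $g\in S$. In particular, $w(f_j)\geq\lambda$ for all $j$.
\end{lemma}

\begin{proof}
Pull $v$ back along the $\mathbb G_m$-bundle $Y\setminus\{0\}\to X$. We obtain a divisorial valuation on $Y$ with the same log discrepancy, which we still call $v$. It is centered at the generic point $\zeta$ of the cone over $Z$.

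Choose a linear projection $\bA^N\to\bA^{n+1}$ which is \'etale on $Y$ at $\zeta$. Put $U=\bA^N\times_{\bA^{n+1}}Y$, and let $\zeta'$ be the point over $\zeta$ on the diagonal copy of $Y$. The maps
\[
U\to\bA^N,\quad (x,y)\mapsto x,\qquad\qquad U\to Y\times\bA^c,\quad (x,y)\mapsto(y,f(x))
\]
are \'etale at $\zeta'$. Near $\zeta'$, the functions $f_j(x)$ cut out the diagonal.

Take the Gauss extension of $v$ to $Y\times\bA^c$ in which the coordinates of $\bA^c$ have value $\lambda$. Its log discrepancy is $A_X(v)+c\lambda$. Extend it to a valuation on $U$ centered at $\zeta'$, and let $w$ be the restriction to $\bA^N$. \'Etale maps preserve log discrepancies, which gives the formula for $A(w)$. The inequality holds because $g(x)-g(y)$ lies in the ideal $(f_1(x),\dots,f_c(x))$ of $\cO_{U,\zeta'}$.
\end{proof}

\subsection{Generic translation}

\begin{defn}
Let $w$ be a valuation on $\bA^N$ and $\tau\in\bQ_{>0}$. Let $\widetilde w$ be the Gauss extension of $w$ to $\bC(x,\eta_1,\dots,\eta_N)$ with $\widetilde w(\eta_i)=\tau$. For $g\in S$ we define
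\begin{equation}\label{taylor}
w^\tau(g):=\widetilde w\big(g(x+\eta)\big)=\min_{\alpha}\ \big\{w(\partial^\alpha g)+\tau|\alpha|\big\}.
\end{equation}
\end{defn}

Then $w^\tau$ is a valuation on $\bA^N$ with the same center as $w$. A nonzero linear form $\ell$ has $w^\tau(\ell)=\min\{w(\ell),\tau\}$.

\begin{lemma}\label{translate}
Let $g_1,\dots,g_p\in S$ have linearly independent differentials at the generic point of the center of $w$. Then
\[
A(w^\tau)\ \leq\ A(w)-\sum_{i=1}^p\big(w(g_i)-\tau\big).
\]
\end{lemma}

\begin{proof}
There is a subset $I\subset\{1,\dots,N\}$ with $N-p$ elements such that
\[
dg_1\wedge\dots\wedge dg_p\wedge dx_I=J\,dx_1\wedge\dots\wedge dx_N,\qquad w(J)=0.
\]
By Lemma \ref{forms}(1) and (3), we have $w(dx_I)\leq A(w)-\sum w(g_i)$.

Write $w=a\cdot\ord_E$, where $E$ lies on a smooth model $W$. The valuation $\widetilde w$ is monomial with respect to $E$ and the coordinate hyperplanes on $W\times\bA^N$. A toric blow-up preserves the sheaf of logarithmic forms. Hence the log lattice of $\widetilde w$ has a basis consisting of a basis for $w$ together with $\dlog\eta_1,\dots,\dlog\eta_N$.

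Expand $\bigwedge_i(dx_i+d\eta_i)$ in the monomials in the $d\eta_i$. One of the terms is $\pm dx_I\wedge d\eta_{I^c}$, and the value of the sum is the minimum of the values of the terms. Lemma \ref{forms}(2), applied to the subfield $\bC(x+\eta)$, now gives
\[
A(w^\tau)\leq\widetilde w\Big(\bigwedge_i(dx_i+d\eta_i)\Big)\leq w(dx_I)+p\tau.\qedhere
\]
\end{proof}

\subsection{Moving towards the vertex}

\begin{lemma}\label{vertex}
Let $w$ be a valuation on $\bA^N$ whose center is the cone over a variety $Z\subset\bP^{N-1}$ of dimension $z$. Let $G\subset S$ be a finite set of nonzero homogeneous polynomials. For every sufficiently small $\epsilon\in\bQ_{>0}$, there is a valuation $w'$ on $\bA^N$ such that
\[
w'(g)\geq w(g)\ \text{ for }g\in G,\qquad w'(\fm)\geq\epsilon,\qquad A(w')\leq A(w)+(z+1)\epsilon.
\]
\end{lemma}

\begin{proof}
Discard the elements of $G$ with value zero, and add homogeneous generators of the ideal $I_Z$. Choose linear forms $\ell_0,\dots,\ell_z$ with no common zero on $Z$. They are linearly independent. For a sufficiently divisible integer $M$, put
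\[
\fa=\big(g^{M/w(g)}:g\in G\big),\qquad \fb=\big(\ell_0^{M/\epsilon},\dots,\ell_z^{M/\epsilon}\big).
\]
The closed center of $w$ contains the origin, so $\lct_0(\fa)\leq A(w)/M$. Moreover, $\lct_0(\fb)=(z+1)\epsilon/M$.

Let $w'$ compute $\lct_0(\fa+\fb)$, scaled so that $w'(\fa+\fb)=M$. Then $w'(g)\geq w(g)$ for $g\in G$, and $w'(\ell_k)\geq\epsilon$ for all $k$. Theorem \ref{sum} gives the bound for $A(w')$.

It remains to bound $w'(\fm)$. The ring $S/I_Z$ is finite over $\bC[\ell_0,\dots,\ell_z]$. Thus there is an integer $m$, independent of $\epsilon$, such that each $x_i$ satisfies a relation
\[
x_i^m+h_1(\ell)x_i^{m-1}+\dots+h_m(\ell)\in I_Z,
\]
with $h_k$ homogeneous of degree $k$. If $w'(x_i)<\epsilon$, the left-hand side has value $m\,w'(x_i)<m\epsilon$. This is impossible once $m\epsilon\leq w(I_Z)$, because $w'(I_Z)\geq w(I_Z)$.
\end{proof}

\section{Log canonical places of hyperplane arrangements}

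In this section we prove Theorems \ref{main1} and \ref{main3}. Let $X$ be a normal, log canonical Fano complete intersection. Choose coordinates such that $H_i=\{x_i=0\}\cap X$ for $1\leq i\leq q$. These divisors have no common point, so $q\geq n+1>r$. We assume that
\[
\rho:=\lct\Big(X;\sum H_i\Big)\leq \frac rq<1,\qquad\text{and put}\quad b:=r-q\rho\geq0.
\]

Let $v$ be a divisorial log canonical place of $(X,\rho\sum H_i)$ whose closed center $Z$ is disjoint from $\Sing X$. We set
\[
z=\dim Z,\qquad a_i=v(x_i),\qquad \lambda=\max_{i\leq q} a_i.
\]
Since $\rho\sum a_i=A_X(v)>0$, both $\rho$ and $\lambda$ are positive. Let $V$ be the span of those $x_i$, $i\leq q$, for which $a_i=\lambda$, and put $s=\dim V$. Let $t$ be the number of indices $i\leq q$ with $a_i=0$. The other $x_i$ vanish on $Z$, so these $t$ forms have no common zero on $Z$. Hence
\begin{equation}\label{tbound}
t\geq z+1.
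\end{equation}
Let $w$ be the extension of $v$ given by Lemma \ref{extend} for this value of $\lambda$. It satisfies
\begin{equation}\label{wprop}
w(x_i)\geq a_i,\qquad w(f_j)\geq\lambda,\qquad A(w)=c\lambda+\rho\sum_{i\leq q} a_i.
\end{equation}

\subsection{Tangent hyperplanes along the center}

\begin{prop}\label{lower}
We have $s\geq z+1$.
\end{prop}

\begin{proof}
Consider the differentials of $f_1,\dots,f_c$ and of the elements of $V$ at the generic point of the cone over $Z$. The $df_j$ are independent there, so the total span has dimension $c+k$ for some $0\leq k\leq s$.

Let $\tau=\lambda-\epsilon$, where $\epsilon\in\bQ_{>0}$ is so small that $\tau$ exceeds every $a_i<\lambda$. Apply Lemma \ref{translate} to the $f_j$ and $k$ suitable elements of $V$. We obtain
\[
A(w^\tau)\leq A(w)-(c+k)\epsilon.
\]
On the other hand, \eqref{taylor} gives $w^\tau(f_j)\geq\tau$ and $w^\tau(x_i)\geq\min\{a_i,\tau\}$. By Lemma \ref{basic} and \eqref{wprop},
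\[
A(w^\tau)\geq A(w)-c\epsilon-\rho s\epsilon.
\]
Therefore $k\leq\rho s<s$.

It follows that at a general point of $Z$, some nonzero element of $V$ defines a tangent hyperplane of $X$. Thus the preimage of $\bP(V)\simeq\bP^{s-1}$ in $P_Z$ dominates $Z$. This preimage is finite over $\bP(V)$ by Lemma \ref{gauss}, so $z\leq s-1$.
\end{proof}

\subsection{The opposite inequality}

\begin{lemma}\label{competitor}
For every sufficiently small $\epsilon\in\bQ_{>0}$, there is a valuation $u$ on $\bA^N$ with the following properties.
\begin{enumerate}
\item $u(\fm)\geq\epsilon$, and $u(f_j)\geq\lambda$ for all $j$.
\item $u(x_i)\geq a_i$ if $a_i<\lambda$, and $u(x_i)\geq\lambda-(d_1-1)\epsilon$ if $a_i=\lambda$.
\item $A(u)\leq A(w)+\big(z+1-s(d_1-1)\big)\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w'$ be given by Lemma \ref{vertex} for $G=\{x_1,\dots,x_q,f_1,\dots,f_c\}$. Put
\[
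\tau=\lambda-(d_1-1)\epsilon,\qquad u=(w')^\tau.
\]
We take $\epsilon$ so small that $\tau\geq\epsilon$, that $2\tau\geq\lambda$, and that $\tau$ exceeds every $a_i<\lambda$. The assertions about linear forms then follow from $u(\ell)=\min\{w'(\ell),\tau\}$.

To estimate $u(f_j)$, we examine the terms of \eqref{taylor}. The term with $\alpha=0$ is $w'(f_j)\geq\lambda$. A first derivative of $f_j$ lies in $\fm^{d_j-1}$, so the terms with $|\alpha|=1$ are at least $(d_j-1)\epsilon+\tau\geq\lambda$. The remaining terms are at least $2\tau\geq\lambda$. This proves (1) and (2).

Finally, apply Lemma \ref{translate} to $w'$ and the $s$ coordinates spanning $V$. It gives $A(u)\leq A(w')-s(d_1-1)\epsilon$, and (3) follows.
\end{proof}

\begin{prop}\label{rigid}
We have $b=0$, $d_1=2$ and $s=t=z+1$.
\end{prop}

\begin{proof}
Let $u$ be as in Lemma \ref{competitor}. By Lemma \ref{basic} and \eqref{wprop},
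\[
A(u)\geq A(w)+\rho\big(t-s(d_1-1)\big)\epsilon+b\epsilon.
\]
Comparing with Lemma \ref{competitor}(3), we get
\[
(1-\rho)\big(s(d_1-1)-z-1\big)+\rho\,(t-z-1)+b\ \leq\ 0.
\]
All three terms are nonnegative, by Proposition \ref{lower} and \eqref{tbound}. So all three vanish. Since $0<\rho<1$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Here $b>0$. By Proposition \ref{rigid}, no log canonical center is disjoint from $\Sing X$.
\end{proof}

\subsection{The case of equality}

\begin{prop}\label{equality}
Suppose that $X$ is smooth, $q=N$ and $\rho=r/N$. Then $X$ is a quadric hypersurface.
\end{prop}

\begin{proof}
Fix a log resolution of $(X,\sum H_i)$. Among the finitely many log canonical places of $(X,\rho\sum H_i)$ which are divisors on it, choose $v$ so that
\[
\kappa:=\frac{\max_i v(x_i)}{\sum_i v(x_i)}
\]
is maximal. We use the above notation for this $v$, and number the coordinates so that $a_N=\lambda$. Note that $\kappa\geq1/N$. Proposition \ref{rigid} gives $d_1=2$ and $s=t=z+1$.

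We first show that $\kappa N\leq 2$. For a small $\theta\in\bQ_{>0}$, consider
\[
\sum_i\beta_iH_i:=(\rho-\theta\kappa)\sum_iH_i+\theta H_N.
\]
This divisor is effective, and its degree is $r-\theta(\kappa N-1)\leq r$. On the log resolution, positive log discrepancies remain positive for small $\theta$. Those equal to zero do not decrease, by the choice of $\kappa$. Hence $(X,\sum\beta_iH_i)$ is log canonical. Moreover, $\sum\beta_ia_i=\rho\sum a_i$.

Apply Lemma \ref{basic} to this pair and to the valuation $u$ of Lemma \ref{competitor}, which now satisfies $A(u)\leq A(w)$. We obtain
\[
A(w)\ \geq\ A(u)\ \geq\ A(w)+(\rho-\theta\kappa)(t-s)\epsilon-\theta\epsilon+\theta(\kappa N-1)\epsilon.
\]
Since $t=s$, this yields $\kappa N\leq2$, that is, $\lambda\leq\frac2N\sum a_i$.

By Lemma \ref{forms} and \eqref{wprop}, we now have
\[
\sum_i a_i\ \leq\ \sum_i w(x_i)\ \leq\ A(w)\ =\ c\lambda+\frac rN\sum_i a_i\ \leq\ \frac{2c+r}{N}\sum_i a_i\ \leq\ \sum_i a_i.
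\]
Equality holds throughout. Thus $w(x_i)=a_i$ for all $i$, and $\dlog x_1\wedge\dots\wedge\dlog x_N$ has value zero. The forms $\dlog x_i$ are therefore a basis of the log lattice of $w$. Since
\[
df_j=\sum_i x_i\,\partial_if_j\cdot\dlog x_i\qquad\text{and}\qquad w(df_j)\geq\lambda,
\]
we conclude that $a_i+w(\partial_if_j)\geq\lambda$ for all $i$ and $j$.

In particular, $\partial_if_j$ vanishes on $Z$ whenever $a_i<\lambda$. So every tangent hyperplane of $X$ at a point of $Z$ belongs to $\bP(V)$. Lemma \ref{gauss} gives $z+c-1\leq s-1=z$, and hence $c=1$. As $d_1=2$, the variety $X$ is a quadric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) follows from Theorem \ref{main3}, because a pair at its log canonical threshold has a log canonical center. Part (2) then follows from Proposition \ref{equality}.

The log canonical threshold takes finitely many values in an algebraic family of divisors, by generic log resolution and Noetherian induction. Hence the infimum defining $\delta_1(X)$ is attained, and $\delta_1(X)>1$ when $X$ is not a quadric.

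If $X$ is a quadric, then $r=n$ and $N=n+2$. At any point, there is a basis of linear forms with vanishing orders $0,1,\dots,1,2$, whose sum is $N$. The blow-up of that point shows that $\delta_1(X)\leq 1$.
\end{proof}

\begin{remark}\label{limit}
Linearity enters in Proposition \ref{lower}. The hyperplanes of top value have constant differentials, so the tangent hyperplanes found there lie in a fixed $\bP^{s-1}$. For a basis type divisor of $|kH|$ with $k\geq2$, the corresponding differentials move along $Z$, and Lemma \ref{gauss} no longer bounds $\dim Z$. We do not know a substitute for this step.
\end{remark}

\section{Balanced embeddings}

From now on, $X$ is a smooth Fano complete intersection. Let $\Omega_Y$ be the residue on $Y\setminus\{0\}$ of $dx_1\wedge\dots\wedge dx_N/(f_1\cdots f_c)$. Its contraction with the Euler vector field is a nowhere vanishing section $\Omega$ of $K_X+rH$. With $\|x\|^2=\sum|x_i|^2$, the expression
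\[
\mu:=\frac{|\Omega|^2}{\|x\|^{2r}}
\]
is a smooth volume form on $X$. Up to a constant, it is the volume form defined by the Fubini--Study metric on $-K_X=rH$.

\begin{defn}[cf.\ \cite{Don09}]\label{balanced}
The embedding $X\subset\bP^{N-1}$ is \emph{anticanonically balanced} if
\[
\frac1{\mu(X)}\int_X\frac{x_i\,\overline{x}_j}{\|x\|^2}\,d\mu=\frac{\delta_{ij}}N\qquad\text{for all }i,j.
\]
\end{defn}

For $g\in\mathrm{GL}_N(\bC)$, put
\[
F(g):=\int_X\frac{|\Omega|^2}{\|gx\|^{2r}}.
\]
On $\SL_N(\bC)$, the function $-\log F$ is the quantized Ding functional, up to normalization. The passage from a basis type threshold to its coercivity is due to Rubinstein, Tian and Zhang \cite{RTZ}. We include the short argument in our setting.

\begin{prop}\label{coercive}
If $X$ is not a quadric, there are constants $C,\sigma>0$ such that $F(g)\leq C\|g\|^{-\sigma}$ for all $g\in\SL_N(\bC)$.
\end{prop}

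\begin{proof}
By Theorem \ref{main1}, we can choose $0<\theta<1$ such that
\[
\gamma:=\frac rN+r\theta<\frac rN\,\delta_1(X).
\]
By Theorem \ref{semicont} and the compactness of $\mathrm U(N)$, there is a constant $C$ with
\[
\int_X\prod_i\Big(\frac{|y_i|}{\|x\|}\Big)^{-2\gamma}d\mu\leq C
\]
for every unitary system of coordinates $y_1,\dots,y_N$.

Given $g$, choose such a system with $\|gx\|^2=\sum e_i^2|y_i|^2$, where $0<e_1\leq\dots\leq e_N=\|g\|$ and $\prod e_i=1$. Put $p_i=(1-\theta)/N$ for $i<N$, and $p_N=(1-\theta)/N+\theta$. Then $\sum p_i=1$ and $rp_i\leq\gamma$. Hence, for $\|x\|=1$,
\[
\|gx\|\ \geq\ \prod_i\big(e_i|y_i|\big)^{p_i}\ \geq\ \|g\|^{\theta}\prod_i|y_i|^{\gamma/r}.
\]
Integrating gives the statement with $\sigma=2r\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The quadric $\{\sum x_i^2=0\}$ is balanced by Schur's lemma, since the compact group $\mathrm{SO}(N)$ preserves $\mu$ and acts irreducibly on $\bC^N$.

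Otherwise, Proposition \ref{coercive} shows that $F$ attains its maximum on $\SL_N(\bC)$. After a change of coordinates, the maximum is at the identity. Differentiating $F(e^{\epsilon T})$ at $\epsilon=0$, we get
\[
\int_X\frac{\langle Tx,x\rangle}{\|x\|^2}\,d\mu=0
\]
for every traceless Hermitian matrix $T$. This is the balancing condition.
\end{proof}

\begin{corollary}\label{ellipsoid}
If $X$ is not a quadric, there is a constant $C$ such that every Hermitian ellipsoid $K\subset\bC^N$ centered at the origin satisfies
\[
\int_{K\cap Y}|\Omega_Y|^2\ \leq\ C\cdot\vol(K)^{r/N}.
\]
The best constant is attained, and no other exponent is possible.
\end{corollary}

\begin{proof}
Write $K=\{\|gx\|\leq1\}$. Integration along the lines of the cone shows that the left-hand side is a constant multiple of $F(g)$. The volume of $K$ is a constant multiple of $|\det g|^{-2}$. Rescaling $g$ forces the exponent $r/N$ and reduces the inequality to the case $g\in\SL_N(\bC)$. There the inequality, and the existence of an extremal ellipsoid, follow from Proposition \ref{coercive}.
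\end{proof}

\begin{thebibliography}{CDG26}

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang. K-stability of Fano varieties via admissible flags. \emph{Forum Math. Pi}, 10:e15, 2022.

\bibitem[AZ23]{AZ23} H.~Abban and Z.~Zhuang. Seshadri constants and K-stability of Fano manifolds. \emph{Duke Math. J.}, 172, 2023.

\bibitem[AGP06]{AGP} C.~Arezzo, A.~Ghigi, and G.~P. Pirola. Symmetries, quotients and K\"ahler--Einstein metrics. \emph{J. Reine Angew. Math.}, 591:177--200, 2006.

\bibitem[Ben14]{Ben} O.~Benoist. Quelques espaces de modules d'intersections compl\`etes lisses qui sont quasi-projectifs. \emph{J. Eur. Math. Soc.}, 16(8):1749--1774, 2014.

\bibitem[BJ20]{BJ} H.~Blum and M.~Jonsson. Thresholds, valuations, and K-stability. \emph{Adv. Math.}, 365:107062, 2020.

\bibitem[CDG26]{CDG} L.~Campo, K.~DeVleming, and T.~Duarte Guerreiro. K-stability of complete intersections. arXiv:2608.09293, 2026.

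\bibitem[DK01]{DK} J.-P. Demailly and J.~Koll\'ar. Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 34(4):525--556, 2001.

\bibitem[Don09]{Don09} S.~K. Donaldson. Some numerical results in complex differential geometry. \emph{Pure Appl. Math. Q.}, 5(2):571--618, 2009.

\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle, and R.~Lazarsfeld. Local positivity of ample line bundles. \emph{J. Differential Geom.}, 42(2):193--219, 1995.

\bibitem[Fuj19]{Fuj19} K.~Fujita. K-stability of Fano manifolds with not small alpha invariants. \emph{J. Inst. Math. Jussieu}, 18(3):519--530, 2019.

\bibitem[FO18]{FO} K.~Fujita and Y.~Odaka. On the K-stability of Fano varieties and anticanonical divisors. \emph{Tohoku Math. J. (2)}, 70(4):511--521, 2018.

\bibitem[Gre19]{Gre} P.~T. Gressman. On the Oberlin affine curvature condition. \emph{Duke Math. J.}, 168(11):2075--2126, 2019.

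\bibitem[Hu26]{Hu} Y.~Hu. K-stability of a class of smooth Fano complete intersections. arXiv:2610.03311, 2026.

\bibitem[Kaw07]{Kaw} M.~Kawakita. Inversion of adjunction on log canonicity. \emph{Invent. Math.}, 167(1):129--133, 2007.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[LX26]{LX26} K.~Liu and H.~Xu. K\"ahler--Einstein metrics on quartic hypersurfaces. arXiv:2611.38927, 2026.

\bibitem[LZ24]{LZ} Y.~Liu and J.~Zhao. K-moduli of Fano threefolds and genus four curves. arXiv preprint, 2024.

\bibitem[Mus02]{Mus} M.~Musta\c t\u a. The multiplier ideals of a sum of ideals. \emph{Trans. Amer. Math. Soc.}, 354(1):205--217, 2002.

\bibitem[RTZ21]{RTZ} Y.~A. Rubinstein, G.~Tian, and K.~Zhang. Basis divisors and balanced metrics. \emph{J. Reine Angew. Math.}, 778:171--218, 2021.

\bibitem[Tem16]{Tem} M.~Temkin. Metrization of differential pluriforms on Berkovich analytic spaces. In \emph{Nonarchimedean and tropical geometry}, pages 195--285. Springer, 2016.

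\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang. Uniqueness of the minimizer of the normalized volume function. \emph{Camb. J. Math.}, 9(1):149--176, 2021.

\bibitem[XZ26]{XZ26} C.~Xu and Z.~Zhuang. Open problems in K-stability of Fano varieties. arXiv:2601.15576, 2026.

\bibitem[Zhu20]{Zhu20} Z.~Zhuang. Birational superrigidity and K-stability of Fano complete intersections of index 1. \emph{Duke Math. J.}, 169(12):2205--2229, 2020.

\end{thebibliography}

\end{document}
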